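\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand\Ql{\bar{\mathbf Q}_l}
\newcommand\BF{\mathbf F}
\newcommand\BQ{\mathbf Q}
\newcommand\BZ{\mathbf Z}
\newcommand\BG{\mathbf G}
\newcommand\SB{\mathscr B}
\newcommand\SE{\mathscr E}
\newcommand\SF{\mathscr F}
\newcommand\SH{\mathscr H}
\newcommand\SK{\mathscr K}
\newcommand\SL{\mathscr L}
\newcommand\s{\sigma}
\newcommand\iv{^{-1}}
\newcommand\wt{\widetilde}
\newcommand\ol{\overline}
\newcommand\uni{_{\operatorname{uni}}}
\newcommand\IC{\operatorname{IC}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Res{\operatorname{Res}}
\newcommand\CH{\operatorname{CH}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\para[1]{\par\medskip\textbf{#1.} }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.} \itshape}{\par\medskip}

\title[Split unipotent elements]{Split unipotent elements over arbitrary fields,\\
and generalized Green functions\\ of disconnected groups}
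\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, by one argument for all types and all characteristics, rational
representatives of the unipotent classes of a split reductive group, connected or not,
at which the Galois group acts trivially on the whole generalized Springer
correspondence. The base field is arbitrary, provided that it contains certain roots of
unity. For the outer unipotent components of almost simple groups no roots of unity are
needed, and this determines the scalars in their generalized Green functions for every
$q$ and every Frobenius map. For connected groups we also decide, over every field, which
classes contain an element whose Springer fibre has only geometrically irreducible
components.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $G$ be a connected reductive group over $\BF_q$. Lusztig's algorithm \cite[\S 24]{L2}
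expresses the generalized Green functions of $G$ through certain functions $Y_i$, each
supported on a single unipotent class. The function $Y_i$ is given by a character of a
component group $A_G(u)$, up to a scalar which the algorithm does not provide. These
scalars disappear if the representatives $u$ can be chosen so that Frobenius acts at $u$ in
the simplest possible way. Such representatives are called split. The aim of this paper
is to give a general reason for their existence, and a construction which works outside
the setting of connected groups over finite fields.

We recall what is known. For ordinary Green functions in good characteristic, split
elements were found by Shoji \cite{Sh1}, \cite{Sh2} for $F_4$ and the classical groups, and
by Beynon and Spaltenstein \cite{BS} for $E_6, E_7, E_8$. The latter authors discovered an
exception, the class $E_8(b_6)$ for $q \equiv -1 \pmod 3$. The last cases in bad
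characteristic were computed by Geck \cite{G1} and L\"ubeck \cite{Lu}. Generalized Green
functions were treated by Shoji \cite{Sh3} and by L\"ubeck and Shoji \cite{LS}, who
conjectured that split elements always exist, and went through the types and classes one
by one, leaving out one class of $E_7$. For disconnected groups the generalized Springer
correspondence and the generalized Green functions are due to Lusztig \cite{L3}. Ordinary
Green functions in small rank were computed by Malle \cite{Ma}; see also \cite{MS}. We know
of no determination of the scalars for disconnected groups in general.

We prove three theorems. The main one, Theorem 1.4, concerns a split group, connected or
not, over any field $k$ containing the $n$-th roots of $1$ and of $-1$, for an explicit
integer $n$. It produces rational representatives of the unipotent classes of all standard
Levi subgroups simultaneously, such that the Galois group acts trivially on all component
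groups and on all the sets $X_{u,u'}$ occurring in the restriction formula. In \cite{LS}
this triviality is the hypothesis that has to be checked case by case. Theorem 1.5 says
that $n = 1$ for the outer unipotent components of almost simple groups. It gives all the
scalars there, for all $q$ and all Frobenius maps. Theorem 1.6 settles the existence of split
elements for ordinary Springer fibres over an arbitrary field. Over $\BQ$, for example, only
the class $E_8(b_6)$ fails. In 6.5 we trace that exception to a subgroup $\mu_3$ of a
maximal torus.

The proof of Theorem 1.4 has two halves. By theorems of Lusztig \cite{L4}, \cite{L5},
\cite{L6}, the closure of a unipotent class meets a suitable Bruhat cell in a single orbit of
a Borel subgroup. So the cohomology of this cell, with coefficients in a perverse sheaf,
computes one stalk. On the other hand, a computation in $SL_2$ shows that this cohomology
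is built from Tate twists of the trivial representation.

Several ideas come from earlier work. Counting points of classes in Bruhat cells by Hecke
algebra traces is the method of \cite{L4}. Geck \cite{G2} and Hetz \cite{H} used such counts to
normalize cuspidal character sheaves. A comparison of Frobenius eigenvalues up to roots of
unity, related to Proposition 3.6, appears in \cite[\S 13]{L2}. Lemma 3.5 uses the averaging
argument of \cite{MV}; a statement of this kind is announced in \cite[0.4]{L7}. The argument in 6.3
adapts that of \cite{Sh2}. The results of Lusztig quoted in 2.2 were proved case by case, partly
by computer. Granting them, the proof of Theorem 1.4 uses no classification.

Two things are not done here. We do not treat connected groups which are not split, and
for connected groups we do not treat the generalized series over fields lacking the required
roots of unity. For connected groups over $\BF_q$, Theorem 1.4 therefore gives the conjecture
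of \cite{LS}, with no class excluded, for split $F$ and $q \equiv 1 \pmod{2n}$, and it does not
replace the case analysis of \cite{LS} for other $q$. Theorem 1.6 takes the known results
over finite fields as input.

\par\bigskip\noindent
{\bf Contents}
\par\medskip\noindent
0. \ Introduction \\
1. \ Split systems in reductive groups \\
2. \ Unipotent classes and Bruhat cells \\
3. \ Complexes of Tate type \\
4. \ Existence of split systems \\
5. \ Disconnected groups \\
6. \ Springer fibres over an arbitrary field

\section{Split systems in reductive groups}

\para{1.1}
Let $k$ be a field of characteristic $p \ge 0$, with algebraic closure $\bar k$, and put
$\Gamma = \operatorname{Aut}(\bar k/k)$. Varieties and groups are identified with their
$\bar k$-points. Let $G$ be a split connected reductive group over $k$, with a pinning.
Let $T \subset B = TU$ be the corresponding torus and Borel subgroup, $W$ the Weyl group, and $I$ the set of
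simple reflections. Let $\s$ be an automorphism of the pinned group whose order is a
power of $p$, with $\s = 1$ if $p = 0$. We consider the component
\[
D = G\s \subset G \rtimes \langle \s \rangle ,
\]
on which $G$ acts by conjugation. The connected case is $\s = 1$. The variety $D\uni$ of
unipotent elements of $D$ consists of finitely many $G$-orbits \cite{Sp}, the unipotent
classes of $D$. For $u \in D$ we put $A_G(u) = Z_G(u)/Z_G^0(u)$.

A $\s$-stable subset $J \subset I$ defines a parabolic subgroup $P = LU_P \supset B$ with
$L \supset T$. We call such an $L$ a standard Levi subgroup, and put $B_L = B \cap L$,
$U_L = U \cap L$. The pair $(L,\s)$ is of the same kind as $(G,\s)$.

\para{1.2}
For unipotent elements $u \in D$ and $u' \in L\s$, put
\[
Y_{u,u'} = \{ g \in G \mid g\iv ug \in u'U_P \}.
\]
By \cite[4.2]{L3}, its dimension is at most $(\dim Z_G(u) + \dim Z_L(u'))/2 + \dim U_P$.
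Let $X_{u,u'}$ be the set of its irreducible components of exactly this dimension. If $u$ and
$u'$ are rational over $k$, then $\Gamma$ acts on $X_{u,u'}$.

A {\it split system} over $k$ is a family of $k$-rational elements, one in each unipotent class
of $L\s$ for each standard Levi subgroup $L$, with the following properties.
\begin{enumerate}
\item[(i)] $\Gamma$ acts trivially on $A_L(u)$ for each member $u \in L\s$.
\item[(ii)] If $L \subset M$ are standard Levi subgroups, and $u \in M\s$, $u' \in L\s$ are members,
then $\Gamma$ acts trivially on the set $X_{u,u'}$ formed in $M$.
\end{enumerate}
A split system over $k$ is also one over every extension of $k$.

\para{1.3}
Suppose that $k = \BF_q$, with Frobenius map $F$, and that a split system is given. Let
$u \in C \subset D$ be a member. By (i), every $G$-equivariant local system $\SE$ on $C$ has an
isomorphism $F^*\SE \simeq \SE$ which is the identity on $\SE_u$. Normalize in this way also
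each cuspidal local system $\SE_0$ on a class $C_0 \subset L\s$, using the member $u_0 \in C_0$.

Put $d = (\dim Z_G(u) - \dim Z_L(u_0))/2$. The stalk at $u$ which defines the generalized Springer
correspondence for $(L, C_0, \SE_0)$ is
\[
\bigl(\Ql[X_{u,u_0}] \otimes (\SE_0)_{u_0}\bigr)^{A_L(u_0)}(-d).
\]
By (ii), $F$ acts on it as the scalar $q^d$. Hence, if $i = (C,\SE)$ corresponds to the
representation $\rho$ of $A_G(u)$, and $u_a$ is the twist of $u$ by $a \in A_G(u)$, then
\begin{equation*}
\tag{1.3.1}
Y_i(u_a) = \operatorname{Tr}(a, \rho).
\end{equation*}
Thus all the scalars are equal to $1$. For $\s = 1$ this is the condition \cite[(1.7.2)]{LS}
defining split elements.

\begin{stmt}{Theorem 1.4}
Let $n$ be the integer defined in 2.4. It is prime to $p$ and divides the exponent of
$W \rtimes \langle\s\rangle$. If $k$ contains all $n$-th roots of $1$ and of $-1$, then a split system
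exists over $k$.
\end{stmt}

The members are described explicitly in 4.1. If $G$ is almost simple and $\s \ne 1$, then
either $p = 2$ and $G$ has type $A_m$, $D_m$ or $E_6$, or $p = 3$ and $G$ has type $D_4$. These are the cases
to which the generalized Springer correspondence for disconnected groups is reduced in
\cite[\S 12]{L3}.

\begin{stmt}{Theorem 1.5}
Assume that $G$ is simply connected and almost simple, and that $\s \ne 1$. Then $n = 1$, so
that a split system exists over $\BF_p$. For every power $q$ of $p$ and every Frobenius map
$F = \s^jF_0$, where $F_0$ is the split Frobenius map for $\BF_q$, the unipotent classes of $D$ have
representatives for which all the functions $Y_i$ are given by (1.3.1).
\end{stmt}

For $u \in G$, let $\SB_u$ be the variety of Borel subgroups containing $u$.

\begin{stmt}{Theorem 1.6}
Let $k$ be any field, $G$ a split almost simple group over $k$, and $C$ a unipotent class of $G$.
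There is an element $u \in C(k)$ such that $\Gamma$ fixes every irreducible component of $\SB_u$,
except when $G$ has type $E_8$, $C = E_8(b_6)$, and $x^2+x+1$ has no root in $k$. In that case there
is no such element.
\end{stmt}

\section{Unipotent classes and Bruhat cells}

\para{2.1}
By the last remark in 1.2, it suffices to prove Theorem 1.4 for a finite field or a number
field. We assume that $k$ is such a field until the end of Section 4.

For $w \in W$ let $\dot w \in G(k)$ be the Tits representative. For $y = w\s \in W\s$ put
$l(y) = l(w)$ and $\dot y = \dot w\s$. Define $t : ByB \to T$ by the condition
$g \in U\dot y\, t(g)U$. Conjugation by $b \in T$ multiplies $t(g)$ by $y\iv(b)b\iv$, and conjugation by
$U$ preserves $t(g)$. Let $T^y$ be the group of fixed points of $y$, and put
$\pi_y = T^y/(T^y)^0$. This finite abelian group has order prime to $p$. It is killed by the order of
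$y$, since the norm map of $y$ sends $T$ into $(T^y)^0$.

An element of $W_J\s$ is elliptic in $W_J\s$ if it fixes no non-zero vector in the span of the roots of
$L$. A unipotent class of $L\s$ is distinguished if every torus of $L$ centralizing one of its
elements is central in $L$.

\para{2.2}
Let $C$ be a unipotent class of $D$. There is a standard Levi subgroup $L$, of type $J$, such that $C$ contains a
distinguished class $C_J$ of $L\s$ \cite[III, 1.4]{L4}. By \cite[III, Theorems 1.3, 1.15]{L4} and
\cite[Theorem 0.3]{L6}, there is an elliptic element $y \in W_J\s$, of minimal length in its
$W_J$-conjugacy class, with the following properties.
\par\medskip\noindent
(2.2.1) \ Every unipotent class of $L\s$ which meets $B_LyB_L$ has $C_J$ in its closure.
\par\noindent
(2.2.2) \ $C_J \cap B_LyB_L$ is a single $B_L$-orbit.
\par\noindent
(2.2.3) \ The centralizer in $U_L$ of any element of $B_LyB_L$ is trivial.
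\par\medskip
We call $(J, C_J, y)$ a {\it datum} for $C$. A datum for a class of a standard Levi subgroup is also a
datum for a class of $D$.

\begin{stmt}{Proposition 2.3}
Put $O = \ol C \cap ByB$.
\begin{enumerate}
\item[(i)] $O$ is contained in $C$ and is a single $B$-orbit. Both $C$ and $O$ are defined over $k$.
\item[(ii)] For $u \in O$, the projection $B \to T$ induces an embedding of $Z_B(u)/Z_B^0(u)$ into
$\pi_y$.
\end{enumerate}
\end{stmt}

\begin{proof}
Choose a $\s$-fixed cocharacter $\lambda$ of the centre of $L$ with positive weights on $U_P$. We have
$ByB = B_LyB_L \cdot U_P$. Let $g = g_0v$ be a unipotent element of this cell, with
$g_0 \in B_LyB_L$ and $v \in U_P$. Then $g_0$ is a limit of $\lambda$-conjugates of $g$. By (2.2.1), the
closure of the class of $g_0$ contains $C$. Hence $C$ is the unique minimal unipotent class meeting
$ByB$, and so it is $\Gamma$-stable. If $g \in \ol C$, it also follows that $g$ and $g_0$ lie in $C$.

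Identify $C$, up to a finite bijective morphism, with the quotient of $G$ by a reduced
centralizer. The Lie algebra of $G$ then maps onto each tangent space. Comparing the weight spaces of $\lambda$ at
a fixed point $g_0$, we obtain two facts.

First, the $L$-orbit of $g_0$ is open in the fixed locus $C \cap L\s$. Hence all $L$-orbits there are closed, and
(2.2.1) gives $g_0 \in C_J$. Second, the $U_P$-orbit of $g_0$ is open in the set of points of $C$ attracted to
$g_0$. This set is an affine space, in which orbits of a unipotent group are closed. Hence $g$ is
$U_P$-conjugate to $g_0$. Now (i) follows from (2.2.2).

For (ii) we may take $u \in L\s$. Then $Z_B(u) = Z_{B_L}(u)Z_{U_P}(u)$, and the second factor is
connected since $\lambda$ contracts it. By (2.2.3) the first factor embeds into $T^y$. It contains
$(T^y)^0$, which is central in $L$ because $y$ is elliptic in $W_J\s$. This proves (ii).
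\end{proof}

\para{2.4}
Let $S_y \subset \pi_y$ be the image of the embedding in (ii). It does not depend on $u \in O$. We define
$n$ to be the least common multiple of the exponents of the groups $\pi_y$, taken over all data for
which $S_y \ne 1$. From now on we assume that $k$ contains the $n$-th roots of $1$ and of $-1$.

Fix a faithful character of $\mu_n(k)$, and let $\SK$ be the corresponding Kummer local system on
$\BG_m$, defined over $k$ by the covering $z \mapsto z^n$. For $\theta \in \Theta = X^*(T)/nX^*(T)$, put
$\SK_\theta = \theta^*\SK$. It is geometrically non-trivial unless $\theta = 0$. Since $-1$ is an $n$-th power in
$k$, it is unchanged by translation by the elements $\alpha^\vee(-1)$. Let $F_{y,\theta}$ be the sheaf
$t^*\SK_\theta$ on $ByB$, extended by zero to $D$.

\para{2.5}
We attach a covering $\wt O \to O$ to a datum. If $S_y = 1$, we put $\wt O = O$.

Suppose that $S_y \ne 1$. Let $T_y$ be the image of $b \mapsto y\iv(b)b\iv$ on $T$. It is the product of
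$T \cap L_{\rm der}$ and $(1-\s)T$. The unipotent elements of $(L/L_{\rm der})\s$ are all conjugate to
$\s$, and therefore $t(O) = T_y$. The isogeny $T/(T^y)^0 \to T_y$ is a purely inseparable isogeny followed
by an \'etale covering $T' \to T_y$ with group $\pi_y$. We put $\wt O = O \times_{T_y} T'$. The direct image
of $\Ql$ under $T' \to T_y$ is a sum of restrictions of sheaves $\SK_\theta$, since $T_y$ is a direct factor of $T$.

In both cases $B$ acts on $\wt O$. By Proposition 2.3, each connected component of $\wt O$ is a
$B$-orbit with connected stabilizers. Let $\SF$ be a $G$-equivariant local system on $C$. Since
$\ol C \cap ByB = O \subset C$, we have
\begin{equation*}
\tag{2.5.1}
H^*_c(\wt O, \SF) = \bigoplus_\theta H^*_c(D, F_{y,\theta} \otimes \IC(\ol C, \SF)),
\end{equation*}
where $\theta$ runs over a subset of $\Theta$. Moreover, $\SF$ is geometrically constant on each component
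$\wt O_1$ of $\wt O$. So if $u$ is the image of a point of $\wt O_1$, then
\begin{equation*}
\tag{2.5.2}
H_c^{2\dim O}(\wt O_1, \SF) = \SF_u(-\dim O).
\end{equation*}
These identities are $\Gamma$-equivariant when $\SF$ and the point are defined over $k$.

\section{Complexes of Tate type}

\para{3.1}
A finite dimensional $l$-adic representation of $\Gamma$ is {\it of Tate type} if all its composition
factors have the form $\Ql(i)$. The cyclotomic character has infinite image. So the Zariski closure of
the image of such a representation is an extension of $\BG_m$, or of the trivial group, by a
unipotent group, and is connected. This gives the following.
\par\medskip\noindent
(3.1.1) \ Let $V$ be of Tate type. If $\Gamma$ normalizes a finite subgroup of $GL(V)$, it centralizes that
subgroup. If $\Gamma$ acts on $V$ through a finite quotient, it acts trivially.
\par\medskip
We write $\int$ for direct image with proper supports, and $\sim$ for an isomorphism up to shift
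and Tate twist. Formulas written on stalks stand for the corresponding isomorphisms of complexes, given by base change and
the projection formula.

Let $\SH$ be the triangulated category of complexes on $D$, defined over $k$, generated by
the sheaves $F_{y,\theta}(i)$ for $y \in W\s$, $\theta \in \Theta$, $i \in \BZ$. For complexes $F, K$ on $D$, put
$\langle F, K\rangle = H^*_c(D, F \otimes K)$. We say that a $G$-equivariant complex $K$ over $k$ is
{\it of Tate type} if $\langle F, K\rangle$ is of Tate type for all $F \in \SH$.
\par\medskip\noindent
(3.1.2) \ Suppose that $K$ is of Tate type and geometrically semisimple. Then every perverse subsheaf,
defined over $k$, of a perverse cohomology sheaf of $K$ is of Tate type.
\par\medskip
Indeed, the triangles involved split over $\bar k$, so they give short exact sequences of $\Gamma$-modules.

For $x \in W$ and a complex $F$ on $D$, put
\[
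R_xF(g) = \int_{v \in U} F(gv\dot x\iv), \qquad L_xF(g) = \int_{v \in U} F(\dot x\iv vg).
\]

\begin{stmt}{Lemma 3.2}
The functors $R_x$ and $L_x$ preserve $\SH$. If $F, F' \in \SH$, then $\langle F, F'\rangle$ is of Tate type.
\end{stmt}

\begin{proof}
On $U \times U$-equivariant complexes, $R_x$ is a composite of functors $R_s$ with $s \in I$, up to shift and
twist. Such a complex is determined on the cell $ByB$ by its restriction to $\dot yT$. Let $\alpha$ be the
simple root of $s$, and $x_\alpha$ the root homomorphism. For $N \in \dot yT$ we have
\[
R_sF(N) \sim \int_{a \in \mathbf A^1} F(Nx_\alpha(a)\dot s\iv).
\]
If $l(ys) > l(y)$, then $Nx_\alpha(a) \in UN$. If $l(ys) < l(y)$ and $a \ne 0$, a computation in $SL_2$ gives
$Nx_\alpha(a)\dot s\iv \in UN\alpha^\vee(a)U$. Hence:
\par\medskip\noindent
(3.2.1) \ If $l(ys) > l(y)$, then $R_sF(N) \sim F(N\dot s\iv)$. Otherwise $R_sF(N)$ is, up to shift and twist, an
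extension of $F(N\dot s\iv)$ and $\int_{a \in \BG_m} F(N\alpha^\vee(a))$.
\par\medskip
Let $F$ be a generator of $\SH$. As a complex in $N$, the first term is again a sheaf $\SK_\theta$ or zero, by 2.4.
The second term is $F(N)$ tensored with the cohomology of a Kummer system on $\BG_m$, which is zero or
of Tate type. Thus $R_sF \in \SH$. The case of $L_s$ is symmetric.

Finally, $\langle F_{y,\theta}, F_{y',\theta'}\rangle$ vanishes unless $y = y'$ and $\theta + \theta' = 0$. In that case it is the
cohomology of $ByB$, which is of Tate type.
\end{proof}

\para{3.3}
For a $B$-equivariant complex $F'$ on $D$, let $\CH(F')$ be its direct image under $G \times^B D \to D$. For a
standard Levi subgroup $L$, let $\Ind$ and $\Res$ be parabolic induction from $L\s$ and restriction to $L\s$. Thus
$\Res K(g) \sim \int_{v \in U_P} K(gv)$, and $\Res$ is left adjoint to $\Ind$.

We use the usual shifts. By the dimension estimate \cite[4.2]{L3} and the decomposition theorem, $\Ind$
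takes simple equivariant perverse sheaves on $(L\s)\uni$ to semisimple perverse sheaves on $D\uni$. So its left
adjoint is right $t$-exact on $D\uni$, and its right adjoint is left $t$-exact. By Braden's theorem \cite{Br}, the left
adjoint for $P$ is the right adjoint for the opposite parabolic subgroup. Hence $\Res$ is $t$-exact on $D\uni$.

\begin{stmt}{Lemma 3.4}
\begin{enumerate}
\item[(i)] If $F' \in \SH$ is $B$-equivariant, then $\CH(F')$ is of Tate type.
\item[(ii)] If $K_0$ is of Tate type on $L\s$, then $\Ind K_0$ is of Tate type on $D$.
\item[(iii)] Over $\bar k$, let $F, F'$ be built from Kummer systems on cells, those of $F$ having exact order $m$ and
those of $F'$ exact order $m' \ne m$, with $F'$ being $B$-equivariant. Then $\langle F, \CH(F')\rangle = 0$.
\end{enumerate}
\end{stmt}

\begin{proof}
Let $F$ be a generator of $\SH$. It is invariant under conjugation by $U$. Stratifying $G/B$ by its Bruhat
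cells, we see that $\langle F, \CH(F')\rangle$ is built from the complexes
\[
\int_{g \in D} F(g) \otimes F'(\dot x\iv g\dot x) = \int_{h \in D} F(h\dot x\iv) \otimes F'(\dot x\iv h)
\qquad (x \in W).
\]
The second factor on the right is invariant under right translation of $h$ by $U$. So we may replace the
first factor by $R_xF(h)$. This is invariant under left translation by $U$, so we may then replace the second factor by
$L_xF'(h)$. We obtain $\langle R_xF, L_xF'\rangle$, up to shift and twist, and (i) follows from Lemma 3.2. By (3.2.1), the
functors $R_x$ and $L_x$ preserve the order of a Kummer system. This gives (iii).

For (ii), stratify $G/P$ by the cells of the elements $x$ of minimal length in $xW_J$. Then
$\langle F, \Ind K_0\rangle$ is built from the groups $\langle F_x, K_0\rangle$, where
\[
F_x(g) = \int_{v \in U_P} F(\dot x gv\dot x\iv) \qquad (g \in L\s).
\]
Since $\dot xU_L\dot x\iv \subset U$, we have $F_x(g) \sim R_xF(\dot xg)$. For the same reason, $g \mapsto \dot xg$ maps
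$U_L\dot y\,bU_L$ into $U\dot x\dot y\,bU$ for $y \in W_J\s$ and $b \in T$. By Lemma 3.2, $F_x$ lies in the category $\SH$ of
$L\s$. Hence (ii) holds.
\end{proof}

Recall from \cite[\S 28]{L3} that the character sheaves on $D$ are the simple constituents of the perverse
cohomology sheaves of the complexes $\CH(F')$, where $F'$ is a $B$-equivariant Kummer system, of any order, on a cell.

\begin{stmt}{Lemma 3.5}
Assume that $G$ is semisimple. Let $A$ be a simple equivariant perverse sheaf on $D\uni$, over $\bar k$, whose restriction to
each proper standard Levi subgroup is zero. Then $A$ is a character sheaf.
\end{stmt}

\begin{proof}
Put $A^\natural = R_1A$. This complex is $B$-equivariant and $U \times U$-equivariant. The complex $\CH(A^\natural)$ is the
convolution of $A$ with the Springer sheaf of $G$. The latter has a skyscraper sheaf at $1$ as a direct summand,
so a shift of $A$ is a direct summand of $\CH(A^\natural)$.

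Let $H_y$ be the restriction of $A^\natural$ to $\dot yT$. Call $H_y$ monodromic if its cohomology sheaves are successive
extensions of Kummer systems. It suffices to show that every $H_y$ is monodromic.

First let $y$ have minimal length in its class. If $y$ is elliptic, then $T$ acts transitively on $\dot yT$ by conjugation,
with finite stabilizers, and so $H_y$ is monodromic. If not, then $y \in W_J\s$ for a proper $\s$-stable $J$, and
$H_y = 0$ because $\Res A = 0$.

A general $y$ can be brought to minimal length by steps $y \mapsto sys \ne y$, with $s \in I$ and $l(sys) \le l(y)$. (For this
fact and the preceding one on non-elliptic elements, see \cite{GKP}, \cite{HN}.) We argue by induction on $l(y)$, and then
on the number of steps. At such a step either $l(sy) < l(y)$ or $l(ys) < l(y)$, and by symmetry we assume the
former. As $A$ is equivariant,
\[
L_sA^\natural(g) \sim \int_{v,v' \in U} A(gv\dot s\iv v') \sim R_sA^\natural(g).
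\]
Restrict this to the coset of $T$ over $sy$, and apply (3.2.1) and its analogue for $L_s$. The left side becomes a translate of
$H_y$. The right side is built from a translate of $H_{sys}$ and, possibly, the integral of $H_{sy}$ along
$\alpha^\vee$. Both are monodromic by induction. The lemma follows.
\end{proof}

\begin{stmt}{Proposition 3.6}
Let $A$ be a simple $G$-equivariant perverse sheaf on $D\uni$, over $\bar k$. There is a geometrically semisimple equivariant
perverse sheaf $M$ on $D\uni$, defined over $k$ and of Tate type, which has $A$ as a direct summand over $\bar k$.
\end{stmt}

\begin{proof}
Take $L$ minimal such that $\Res A \ne 0$, and let $A_0$ be a simple quotient of $\Res A$. By 3.3, the proper
restrictions of $A_0$ vanish, and $A$ is a direct summand of $\Ind A_0$. By Lemma 3.4 (ii) we may replace $(G, A)$ by
$(L, A_0)$. So we assume that all proper restrictions of $A$ vanish.

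Let $G'$ be the derived group, $Z$ the connected centre of $G$, and $Z' = (1-\s)Z$. Since $\s$ has order a power of
$p$, the group $Z$ is the direct product of the connected groups $Z^\s$ and $Z'$. Multiplication
\[
m : Z' \times (G'\s)\uni \to D\uni
\]
is a finite surjective covering with group $Z' \cap G'$. The torus $Z$ acts transitively on the factor $Z'$, with connected
stabilizer. Hence $m^*A$ is the external product of $\Ql[\dim Z']$ with a semisimple perverse sheaf on $G'\s$. Let $A'$ be a
simple summand of the latter. Its proper restrictions vanish, and $A$ is a summand of $m_*(\Ql \boxtimes A')[\dim Z']$.

By Lemma 3.5, $A'$ is a character sheaf on $G'\s$. By \cite[\S 28]{L3}, a shift of $A'$ is therefore a summand of one of the
semisimple complexes $\CH(\ol F)$, where $\ol F$ comes from a Bott--Samelson variety and a Kummer system $\SL$ on
$T \cap G'$. The complex $\ol F$ is an iterated extension of complexes obtained by applying functors $R_s$ to a conjugate
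of $\SL$ on the cell $B\s$ of $G'\s$.

We claim that the order of $\SL$ divides $n$. Apply (2.5.1) and (2.5.2) to the class supporting $A$. They show that
$\langle F_{y,\theta}, A\rangle \ne 0$ for some $y$ and some $\theta \in \Theta$. On $Z' \times G'\s$, the pull-back of
$F_{y,\theta}$ is the external product of a Kummer system on $Z'$ and a sheaf $F'$ of the same kind as $F_{y,\theta}$. Hence
$\langle F', A'\rangle \ne 0$, and so $\langle F', \CH(\ol F)\rangle \ne 0$. The claim follows from Lemma 3.4 (iii).

Thus $\ol F$ is defined over $k$, and by Lemma 3.2 it lies in the category $\SH$ of $G'\s$, formed with the same $n$.
By Lemma 3.4 (i), $\CH(\ol F)$ is of Tate type. Take a perverse cohomology sheaf of it containing $A'$, and let $M'$ be its
largest subobject supported on the unipotent variety. By (3.1.2), $M'$ is of Tate type. By the form of the pull-back of
$F_{y,\theta}$ just noted, so is $m_*(\Ql \boxtimes M')[\dim Z']$. This sheaf is $Z \times G'$-equivariant. We take for $M$
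its summand on which the finite kernel of $Z \times G' \to G$ acts trivially.
\end{proof}

\section{Existence of split systems}

\para{4.1}
For each unipotent class of each $L\s$, fix a datum. We shall show that $\wt O$ has $k$-rational points, and that the
images of such points, one for each class, form a split system.

These images are easily described. If $S_y = 1$, they are all the $k$-points of $C \cap ByB$. If $S_y \ne 1$, they are
the $T(k)$-conjugates of the $k$-points of
\[
C \cap U\dot yU,
\]
because $T(k) \to T'(k)$ is surjective by Hilbert's Theorem 90.

A geometrically semisimple perverse sheaf on $D\uni$, defined over $k$, decomposes canonically as a sum of sheaves
$\IC(\ol C, \SF)[\dim C]$ over the classes $C$. We call $\SF$ its $C$-part. If the sheaf is of Tate type, then
$H_c^*(\wt O, \SF)$ is of Tate type, by (3.1.2) and (2.5.1).

\begin{stmt}{Lemma 4.2}
Every connected component of $\wt O$ has a $k$-rational point.
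\end{stmt}

\begin{proof}
Apply Proposition 3.6 to the sheaf $\IC(\ol C, \Ql)[\dim C]$. The geometrically constant summand of the $C$-part of $M$
comes from a non-zero $\Gamma$-module $V$. Let $H$ be the permutation module on the components of $\wt O$. By 4.1,
$H \otimes V$ is of Tate type. Since $H$ contains the trivial module, $V$ is of Tate type. Hence so is
$H \subset H \otimes V \otimes V^*$.

By (3.1.1), $\Gamma$ fixes every component. Each component is thus a homogeneous space, defined over $k$, of the split
solvable group $B$. It has a rational point by Rosenlicht's theorem \cite[15.11]{Bo}.
\end{proof}

Let $u \in C(k)$ be the image of a rational point of $\wt O$. By (2.5.2) and 4.1 we obtain the following.
\par\medskip\noindent
(4.2.1) \ If $\SF$ is the $C$-part of a geometrically semisimple equivariant perverse sheaf of Tate type, then the stalk
$\SF_u$ is of Tate type.

\begin{stmt}{Lemma 4.3}
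The group $\Gamma$ acts trivially on $A_G(u)$. For an irreducible representation $\rho$ of $A_G(u)$, let $\SL_\rho$ be the
corresponding local system on $C$, with the $k$-structure for which $\Gamma$ acts trivially on the stalk at $u$. Then
$\IC(\ol C, \SL_\rho)$ is of Tate type.
\end{stmt}

\begin{proof}
By Proposition 3.6, there is a sheaf $M$ of Tate type whose $C$-part $\SF$ contains geometrically all the simple equivariant local
systems on $C$. The group $A_G(u) \rtimes \Gamma$ acts on $\SF_u$, and $A_G(u)$ acts faithfully. By (4.2.1) and (3.1.1), $\Gamma$
centralizes $A_G(u)$. In particular the $k$-structures in the statement exist.

We can now write $\SF = \bigoplus_\rho \SL_\rho \otimes V_\rho$, where the $V_\rho$ are non-zero $\Gamma$-modules. They are of Tate
type by (4.2.1). So $V_\rho$ contains a line $\Ql(i)$, and $\IC(\ol C, \SL_\rho)(i)[\dim C]$ is a subobject of $M$. The second
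assertion follows from (3.1.2).
\end{proof}

\para{4.4}
We complete the proof of Theorem 1.4. Property (i) of 1.2 is Lemma 4.3, applied to each $L$. For (ii) we may assume that
the larger Levi subgroup is $G$. Let $u \in C \subset D$ and $u' \in C' \subset L\s$ be chosen as in 4.1.

Let $\SE$ be the direct image of $\Ql$ under the covering $L/Z_L^0(u') \to C'$. By Lemma 4.3 for $L$, it is a sum of sheaves
$\SL_{\rho'}$, and $\IC(\ol{C'}, \SE)$ is of Tate type. By Lemma 3.4 (ii), the semisimple perverse sheaf
\[
K = \Ind\bigl(\IC(\ol{C'}, \SE)[\dim C']\bigr)
\]
is of Tate type. Its $C$-part $\SF$ is the restriction to $C$ of the cohomology sheaf of $K$ in degree $-\dim C$. By the
dimension estimate in 1.2, the boundary of $C'$ does not contribute in this degree. With
$d = (\dim Z_G(u) - \dim Z_L(u'))/2$ we get, up to a Tate twist,
\[
\SF_u \simeq H_c^{2d}\bigl(Y_{u,u'}/Z_L^0(u')U_P, \Ql\bigr) \simeq \Ql[X_{u,u'}].
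\]
By (4.2.1) this permutation module is of Tate type. By (3.1.1), $\Gamma$ acts trivially on $X_{u,u'}$. Theorem 1.4 is proved.

\section{Disconnected groups}

\para{5.1}
In this section $G$ is simply connected and almost simple, and $\s \ne 1$. We must show that $S_y = 1$ for every datum
$(J, C_J, y)$. We use the fact that taking $\s$-invariants is exact on the groups of points of diagonalizable groups, which are
uniquely $p$-divisible.

In each of the cases listed before Theorem 1.5, $Z(G)^\s$ is trivial. Since $Z(L) = Z(G)Z^0(L)$, it follows that $Z(L)^\s$ is
connected. Put $T_L = T \cap L_{\rm der}$. The group $\langle y\rangle$ acts on $T/T_L$ through a $p$-group, so $Z^0(L)^\s$ maps
onto $(T/T_L)^y$. Hence $T^y = Z^0(L)^\s\, T_L^y$, and
\par\medskip\noindent
(5.1.1) \ $\pi_y$ is a quotient of $T_L^y/Z(L_{\rm der})^\s$.
\par\medskip
This quotient is a product over the $\s$-orbits of simple factors of $L_{\rm der}$. For one orbit, the order of the group of fixed
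points of $y$ is the $p'$-part of $\det(1-y)$, taken on the span of the roots.

Suppose that the factors have type $A$, and that the stabilizer of a factor acts trivially on its diagram. Then $y$ induces a
Coxeter element, whose fixed points are central. So the orbit contributes nothing to (5.1.1).

Suppose next that $p = 2$ and that the factor has type $A$ or $D$, with $\s$ acting non-trivially. In type $A$, the element $-y$ is
a permutation with only odd cycles. In type $D$, $y$ is a signed permutation with only negative cycles. In both cases
$\det(1-y)$ is a power of $2$, and again there is no contribution.

This proves that $\pi_y = 1$, except when $J = I$ and either $G = E_6$, $p = 2$, or $G = D_4$, $p = 3$.

\para{5.2}
Let $\Phi_m$ denote the cyclotomic polynomials. For $E_6$, the characteristic polynomials of the elliptic elements of $W\s = -W$ are
\[
\Phi_2^6,\ \ \Phi_2^4\Phi_6,\ \ \Phi_2^2\Phi_6^2,\ \ \Phi_6^3,\ \ \Phi_2^2\Phi_{10},\ \ \Phi_2^2\Phi_4^2,\ \
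\Phi_6\Phi_{12},\ \ \Phi_{18},\ \ \Phi_3^2\Phi_6 .
\]
For $D_4$ with $\s$ of order $3$, they are $\Phi_{12}$, $\Phi_6^2$, $\Phi_3^2$, $\Phi_2^2\Phi_6$. The value at $1$ is a power of $p$,
except for the last entry of each list. The following lemma therefore completes the proof that $n = 1$.

\begin{stmt}{Lemma 5.3}
Suppose that $y$ has characteristic polynomial $\Phi_3^2\Phi_6$ in type $E_6$, or $\Phi_2^2\Phi_6$ in type $D_4$. Then $S_y = 1$.
\end{stmt}

\begin{proof}
The element $y$ has order $6$. It is $W$-conjugate to $\s x$, with $x \in W^\s$. In type $E_6$, $x$ is an elliptic element of order
$r = 3$ in $W^\s = W(F_4)$. In type $D_4$, $x = -1$ has order $r = 2$ in $W^\s = W(G_2)$. Thus
$T^y \simeq (T^\s)^x \simeq (\BZ/r\BZ)^2$.

The centralizer of $y$ in $W$ acts irreducibly on this group. For $G_2$, the Weyl group permutes the three involutions of $T^\s$
transitively. For $F_4$, identify the root lattice with the Hurwitz quaternions, so that $x$ is a left multiplication. Right
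multiplication then gives a quaternion group of order $8$ which commutes with $x$, and whose centre acts as $-1$.

A length preserving step $y \mapsto sys$ carries $S_y$ to $S_{sys}$ by the action of $s$; see \cite[2.6]{L6}. By \cite{HN}, which
proves \cite[1.2 (a)]{L6}, every element of the centralizer of $y$ is realized by a closed chain of such steps. Hence $S_y$ is
stable under this centralizer, and $S_y = 1$ or $S_y = T^y$.

No root of $G$ is trivial on $T^y$. Indeed, the roots restrict to the roots of $F_4$ or $G_2$ in $X^*(T^\s)$, and these are
too short to lie in $(1-x)X^*(T^\s)$. Hence $Z_G^0(T^y) = T$. Suppose that $S_y = T^y$. The finite $p'$-group $Z_B(u)$ is
$B$-conjugate to a subgroup of $T$, so some $u \in O$ centralizes $T^y$. Then $u$ normalizes $T$, and its image in
$W \rtimes \langle\s\rangle$ is $y$. This is impossible, as $u$ is unipotent and $y$ has order $6$.
\end{proof}

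\para{5.4}
By Theorem 1.4 and 1.3, Theorem 1.5 now holds for $F = F_0$. The twisted Frobenius maps reduce to this case. For $g \in D$ we have
\[
\s g\s\iv = (\s g\iv)\, g\, (\s g\iv)\iv, \qquad \s g\iv \in G.
\]
So the automorphism $\s$ of the quotient stack $D/G$ is canonically isomorphic to the identity. The same formula applies to
$P\s/P$ and $L\s/L$, compatibly with the maps defining induction. Hence $F$ and $F_0$ define isomorphic Frobenius maps on all
these stacks.

We obtain a bijection between the $G^F$-classes in $D^F$ and the $G^{F_0}$-classes in $D^{F_0}$. It matches the Frobenius structures
on equivariant complexes and their characteristic functions, and it commutes with induction. The images of the members of a split
system therefore satisfy (1.3.1) for $F$. Theorem 1.5 is proved.

\section{Springer fibres over an arbitrary field}

\para{6.1}
In this section $\s = 1$ and $G$ is almost simple. We write $X$ for the set of irreducible components of $\SB_u$, and call
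$u \in C(k)$ split if $\Gamma$ acts trivially on $X$.

For finite $k$, Theorem 1.6 is the combined result of the computations of Green functions in \cite{Sh1}, \cite{Sh2}, \cite{Sh3},
\cite{BS}, \cite{G1}, \cite{Lu} and the work cited there; see \cite[Theorem 3.2 and 4.7]{LS}.

Let $k_0$ be the prime field. By homogeneity, the sets $X$ form a finite covering of $C$, defined over $k_0$. Let $\wt A$ be its
arithmetic monodromy group. Its geometric monodromy group $\ol A$ is the image of $A_G(u)$ in the symmetric group of $X$. We have
$\wt A/\ol A = \operatorname{Gal}(k_1/k_0)$ for a finite extension $k_1$ of $k_0$. For $u \in C(k)$, the group $\Gamma$ acts on $X$
through $\ol A$ if and only if $k_1 \subset k$. So the condition $k_1 \subset k$ is necessary for the existence of a split element.
For finite $k$ it is sufficient, by Lang's theorem.

\begin{stmt}{Lemma 6.2}
We have $k_1 = k_0$, except for the class $E_8(b_6)$, where $k_1$ is the splitting field of $x^2+x+1$.
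\end{stmt}

\begin{proof}
For $p > 0$ this restates the result over finite fields. Let $k_0 = \BQ$. The class and its covering spread out over some
$\BZ[1/N]$, and for almost all primes $p$ they reduce to the corresponding class and covering over $\BF_p$. So, up to a finite
set, the primes which split completely in $k_1$ are all primes, or the primes $p \equiv 1 \pmod 3$ in the case of $E_8(b_6)$.
The lemma follows from Chebotarev's theorem.
\end{proof}

It remains to find a split element over the number field $k = k_1$. In type $A$ we have $\ol A = 1$, so any rational element is split.

\para{6.3}
Let $G$ have type $B$, $C$ or $D$. By the logarithm we may work with a nilpotent element $e$ in the Lie algebra of a symplectic or
orthogonal space $V$. Put
\[
M_j = \Ker e^j/(\Ker e^{j-1} + e\Ker e^{j+1}), \qquad b_j(v,v') = (-1)^{\lfloor j/2\rfloor}(v, e^{j-1}v').
\]
The form $b_j$ on $M_j$ is symmetric for $j$ of one parity and alternating for the other. Call $(V,e)$ balanced if the symmetric
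forms $b_j$ can be diagonalized so that their entries, listed by decreasing $j$, read $c, -c, c, -c, \dots$ for some $c \in k^*$.

Every Jordan type is realized by a balanced pair. In the orthogonal case $V$ is Witt equivalent to the sum of the symmetric forms
$b_j$, so it has maximal Witt index. The two classes of a very even type are interchanged by the orthogonal group over $k$. Hence every class
contains a balanced element.

We show, by induction on $\dim V$, that for a balanced pair $\Gamma$ fixes each component of the variety of $e$-stable complete
isotropic flags. Let $Z^0$ be the connected centralizer of $e$. It has finitely many orbits on the isotropic lines in $\Ker e$.
They correspond to the orbits of $SO(M_j)$ or $Sp(M_j)$ on the lines in $M_j$, only isotropic lines being allowed for $j = 1$
\cite[II.6]{Sp}. Each component of the flag variety is the closure of $Z^0$ times a component of the fibre over a line $\ell$,
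where $\ell$ may be any point of a suitable orbit. So it suffices to find in each orbit a rational line $\ell$ such that
$\ell^\perp/\ell$ is balanced. There are three cases.

If $b_j$ is symmetric and the line is anisotropic, take the last basis vector of $M_j$. One Jordan block of size $j$ becomes a block
of size $j-2$, with the same diagonal entry. For $j = 2$ the last entry of the list disappears.

If $b_j$ is symmetric and the line is isotropic, take an isotropic vector in the plane of two consecutive basis vectors. Both
isotropic lines of this plane are rational. Two consecutive entries disappear.

If $b_j$ is alternating, take any rational line. For $j > 1$, a hyperbolic plane is added to $b_{j-1}$, and it can be inserted in the
list as two consecutive entries. For $j = 1$ the list is unchanged.

In all cases the result is balanced, as required.

\para{6.4}
Let $G$ be of exceptional type. Then $\ol A$ is a symmetric group $S_r$ with $r \le 5$. We claim that there are $x, x' \in X$
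whose stabilizers in $\ol A$ meet trivially. For $r \le 3$ this follows because $\ol A$ acts faithfully.

For $r = 4, 5$, the class is $F_4(a_3)$ or $E_8(a_7)$, and all irreducible representations of $S_r$ except the sign occur in
$\Ql[X]$ \cite[13.3]{C}. So some stabilizer $H$ fixes a vector $v \ne 0$ in the tensor product of the reflection representation
with the sign. Also $H$ contains an odd permutation, since the sign does not occur. Regard $v$ as an $r$-tuple with sum zero. It is
fixed by the even elements of $H$ and negated by the odd ones. Up to order, $v$ is therefore $(a,-a,0,\dots)$ or
$(a,a,-a,-a,\dots)$, the remaining entries being zero. Hence $H$ lies in the cyclic group generated by $(12)$, $(12)(345)$ or
$(1324)$. Each of these meets one of its conjugates trivially, and the claim follows.

By Steinberg \cite{St}, the orbit of the pair $(x,x')$ corresponds to an element $w \in W$, in the following sense. For $u$ in a
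dense open subset of $U \cap wUw\iv$, we have $u \in C$, each of $B$ and $wBw\iv$ lies on exactly one component of $\SB_u$, and
these two components form a pair conjugate to $(x,x')$. As $k$ is infinite, this open subset of an affine space has a $k$-point
$u$. Then $\Gamma$ fixes both components, and it acts on $X$ through $\ol A$. Hence it acts trivially. Theorem 1.6 is proved.

\para{6.5}
We end by relating the exception to Section 2. Let $k$ be any finite field or number field. Lemmas 3.2 and 3.4 hold with
$\Theta = \{0\}$, without any assumption on roots of unity. Apply them to the Springer sheaf. For $u \in O(k)$, the top cohomology of
$O$ with coefficients in its $C$-part is a twist of the module of coinvariants $\Ql[X]_{S_y}$. Thus:
\par\medskip\noindent
(6.5.1) \ For every $u \in O(k)$, the group $\Gamma$ preserves each orbit of $S_y$ on $X$.
\par\medskip
In particular a class has split elements over every field whenever $S_y$ acts trivially on $X$.

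For $E_8(b_6)$ the element $y$ has characteristic polynomial $\Phi_3\Phi_9$ \cite[I, 4.3]{L4}, so $T^y$ has order $9$ if $p \ne 3$.
Take $k$ to be the prime field, and suppose that it contains no root of $x^2+x+1$. By Theorem 1.6, $S_y$ acts non-trivially on $X$. Its image in
$\ol A = S_3$ is then the subgroup of order $3$, and as a Galois module this subgroup is $\mu_3$. An element of $\Gamma$ which
inverts $\mu_3$ therefore acts on $\ol A$ as conjugation by a transposition. By (6.5.1), however, it acts trivially on the sign
component of $\Ql[X]$, where a transposition acts as $-1$. This discrepancy is the sign found by Beynon and Spaltenstein.

\end{document}
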